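\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\re}{{\rm Re}\,}
\def\ra{\rightarrow}
\def\gl{\lambda}
\def\gk{\kappa}
\def\eps{\varepsilon}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{theo}{Theorem}[section]
\newenvironment{demo}{\noindent{\it Proof.--} }{\hfill$\square$\medskip}

\begin{document}

\title{The inverse problem for free oscillations:\\
uniqueness for a layered elastic ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A spherically symmetric isotropic elastic ball is described by three
functions of the radius: the density $\rho$ and the Lam\'e parameters
$\gl,\mu$. Its free oscillations are toroidal or spheroidal, and each has
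an angular order $l$. Do their frequencies determine the three functions?
This uniqueness question lies behind normal mode seismology. Backus and
Gilbert \cite{BG} showed that finitely many frequencies leave an infinite
dimensional family of models. For the complete list of frequencies, I know
of no previous answer.

In this paper, I prove that the answer is yes for a solid ball without
gravitation: {\it the frequencies, labelled by type and angular order,
determine $\rho,\gl,\mu$ up to a common constant factor.} The model may have
finitely many discontinuities, at unknown places, and arbitrary low velocity
zones. No genericity, analyticity or smallness is assumed, and no information
on the eigenfunctions is used. A fluid core and self-gravitation are not
covered (see Section \ref{sec:limits}).

Here is how the result compares with the closest earlier work:
\begin{itemize}
\item Hald \cite{H1,H2} proved uniqueness theorems for the toroidal modes of
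the mantle, assuming that part of the model is known in advance. Toroidal
modes do not involve $\gl$.
\item De Hoop, Ilmavirta and Katsnelson \cite{HIK} work with the unlabelled
spectrum of a scalar operator. They exclude isospectral {\it deformations} of
the wave speed, under the Herglotz condition (no low velocity zone) and
conditions on the periodic rays.
\item Semi-classical methods use Abel's inversion of the Bohr--Sommerfeld
actions: see Colin de Verdi\`ere \cite{CdV} and, for elastic surface waves,
\cite{HIHZ}. In the presence of wells they need genericity assumptions, and
\cite{CdV} shows that some such assumption is unavoidable. I use Abel's
inversion only near the centre, where there is no well, and continue with an
exact argument.
\end{itemize}

The main difficulty is that the spheroidal modes solve a {\it system}, while
the frequencies give only a scalar determinant. I continue this determinant
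in $\nu=l+\frac12$ to $\nu=\pm\frac15$. The quotient of the two values behaves
like a reflection experiment performed at the centre of the ball. The first
echo of a change in $\gl$ is carried by the compressional wave, which is the
faster one, and this makes one scalar datum sufficient.

Complex angular orders go back to Regge \cite{Re}. Their use in inverse
problems, with a M\"untz condition, is found in Ramm \cite{Ra}. The Laplace
transform argument of Appendix B is of the kind used by Simon \cite{Si} for
the local Borg--Marchenko theorem.

\section{Some notations}

\begin{defi}
A {\rm model} is a triple $(\rho,\gl,\mu)$ of piecewise smooth functions on
$[0,1]$: there is a finite subdivision into {\rm layers} such that the
functions are $C^\infty$ up to the ends of each layer. We require that
$\rho$, $\mu$ and $3\gl+2\mu$ have positive lower bounds. The values at the
interfaces are irrelevant.
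\end{defi}

We put
\[ \beta=\gl+2\mu,\quad \gamma=\frac{\mu(3\gl+2\mu)}{\beta},\quad
c_P=\sqrt{\beta/\rho}\ >\ c_S=\sqrt{\mu/\rho}\ .\]
The squared frequencies $z$ are the eigenvalues of the quadratic form
\[ \int_{|x|<1}\Big(\gl\,({\rm div}\,u)^2+
\frac{\mu}{2}\,|\nabla u+{}^t\nabla u|^2\Big)dx \]
on $H^1$ vector fields of the unit ball of $\R^3$, with respect to
$\int\rho|u|^2dx$. If ${\cal Y}$ is a spherical harmonic of degree $l\geq2$
and $\nabla_1$ is the gradient on the unit sphere, the {\it toroidal} and
{\it spheroidal} fields are
\[ W(r)\,e_r\times\nabla_1{\cal Y}\qquad{\rm and}\qquad
U(r){\cal Y}e_r+V(r)\nabla_1{\cal Y}\ .\]
We denote by $\Sigma^T_l$ and $\Sigma^S_l$ the spectra, with multiplicities,
on these two invariant subspaces. Everywhere,
\[ \nu=l+\tfrac12,\qquad L=l(l+1)=\nu^2-\tfrac14\ .\]
A set ${\cal M}$ of integers $l\geq2$ is a {\it M\"untz set} if
$\sum_{l\in{\cal M}}1/l=\infty$.

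\section{The statement of the results}

\begin{theo}\label{theo:tor}
If two models have the same spectra $\Sigma_l^T$ for all $l$ in a M\"untz set,
then $(\rho_2,\mu_2)=C(\rho_1,\mu_1)$ for some constant $C>0$.
\end{theo}

\begin{theo}\label{theo:main}
Assume that two models have
\begin{enumerate}
\item {\bf the same toroidal spectra} $\Sigma_l^T$ for all $l$ in a M\"untz set,
\item {\bf the same spheroidal spectra} $\Sigma_l^S$ for all $l$ in a M\"untz set.
\end{enumerate}
Then $(\rho_2,\gl_2,\mu_2)=C(\rho_1,\gl_1,\mu_1)$ for some constant $C>0$.
\end{theo}

\begin{rem}
Multiplying a model by a constant does not change its frequencies, so the
conclusion is optimal. The total mass fixes $C$.
\end{rem}

\section{Complex angular orders}

\subsection{The radial systems}

The equations below are the classical ones (see \cite{DT}); we use them for
all complex $\nu$ and $z$. Their unknowns are continuous at the interfaces.

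In the toroidal case, the traction is $T=\mu(W'-W/r)$, and $y=r^{1/2}(W,rT)$
satisfies
\begin{equation}\label{equ:tor}
ry'=\begin{pmatrix}3/2&1/\mu\\ \mu(L-2)-z\rho r^2&-3/2\end{pmatrix}y\ .
\end{equation}
At $r=0$ this matrix has the eigenvalues $\pm\nu$. The free surface condition
is $y_2(1)=0$.

In the spheroidal case, put $f=(2U-LV)/r$ and let $d=U'+f$ be the
{\it dilatation}. The energy is
\begin{equation}\label{equ:energy}
\int_0^1\Big(\gl d^2+2\mu U'^2+\mu f^2+\mu L\Big(V'+\frac{U-V}r\Big)^2
+\mu L(L-2)\frac{V^2}{r^2}\Big)r^2dr
\end{equation}
and the squared norm is $\int\rho(U^2+LV^2)r^2dr$. The tractions are
$R=\beta U'+\gl f$ and $S=\mu(V'+(U-V)/r)$. The vector
$y=r^{1/2}(U,V,rR,rS)$ satisfies $ry'=My$, with
\begin{equation}\label{equ:sph}
M=\begin{pmatrix}
\frac12-\frac{2\gl}\beta&\frac{\gl L}\beta&\frac1\beta&0\\[2pt]
-1&\frac32&0&\frac1\mu\\[2pt]
4\gamma-z\rho r^2&-2\gamma L&\frac{2\gl}\beta-\frac12&L\\[2pt]
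-2\gamma&(\gamma+\mu)L-2\mu-z\rho r^2&-\frac\gl\beta&-\frac32
\end{pmatrix}.
\end{equation}
The free surface condition is $y_3(1)=y_4(1)=0$. The static displacements of
a homogeneous medium have the degrees $l\pm1,-l,-l-2$. Hence, when $zr^2=0$,
the eigenvalues of $M$ are $\pm\nu\pm1$.

The trace of $M$ is zero, and the form
\[ \Omega(y,\tilde y)=y_1\tilde y_3-y_3\tilde y_1+L(y_2\tilde y_4-y_4\tilde y_2) \]
is constant on pairs of solutions. More generally, if $y$ and $\tilde y$ are
solutions for the models $(\rho,\gl_1,\mu)$ and $(\rho,\gl_2,\mu)$, Green's
formula for (\ref{equ:energy}) gives
\begin{equation}\label{equ:betti}
\frac{d}{dr}\Omega(y,\tilde y)=(\gl_2-\gl_1)\,r^2\,d\,\tilde d\ .
\end{equation}

For $z=-\gk^2$ large we will use $Y=r(U,V,R/\gk,S/\gk)$, which satisfies
\begin{equation}\label{equ:Y}
Y'=\Big(\gk A(r)+\frac{B(r)}r+\frac{B_1(r)}{\gk r^2}\Big)Y\ .
\end{equation}
The three matrices are piecewise smooth and independent of $\gk$. The non zero
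entries of $A$ are $A_{13}=1/\beta$, $A_{24}=1/\mu$ and $A_{31}=A_{42}=\rho$.
The two submatrices of $B$ with indices $\{1,3\}$ and $\{2,4\}$ are diagonal
and have trace zero. The toroidal system has the same form.

\subsection{The characteristic functions}

We use the method of Frobenius in the following form. Let $N(r)$ be a smooth
matrix on $[0,r_1]$ and let $N(0)w_0=\alpha w_0$. Assume that no $\alpha+j$,
$j=1,2,\cdots$, is an eigenvalue of $N(0)$. Then $rw'=Nw$ has a unique solution
such that $r^{-\alpha}w$ is smooth and equal to $w_0$ at $0$. It depends
holomorphically on parameters and continuously on $N\in C^\infty$.

Let ${\cal D}=(\C\setminus\frac14\Z)\cup\{\re\nu>1\}$, a connected open set,
and let $\nu\in{\cal D}$.
\begin{itemize}
\item {\bf Toroidal case.} Let $y^\nu$ be the solution of (\ref{equ:tor}) with
$\alpha=\nu$ and $w_0=(1,\mu(0)(\nu-\frac32))$. We put $F^T(\nu,z)=y_2^\nu(1)$.
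\item {\bf Spheroidal case.} The system induced by $M$ on $\bigwedge^2\C^4$ has
the exponents $\pm2\nu,\pm2,0,0$. We choose an eigenvector $w_0(\nu)$ for
$\alpha=2\nu$ whose entries are polynomials without a common zero. It depends
only on $\gl(0)$ and $\mu(0)$. Let $w^\nu$ be the corresponding solution. We
put $F^S(\nu,z)=w^\nu_{34}(1)$.
\end{itemize}
Both functions are holomorphic on ${\cal D}\times\C$. The $4$-vector
$w^\nu\wedge w^\nu$ is independent of $r$. It vanishes for $\re\nu>1$ (let
$r\ra0$), and hence for all $\nu$. So $w^\nu$ represents a plane of solutions
of $ry'=My$. For an integer $l\geq2$, this is the plane of the solutions of
finite energy, with exponents $\nu\pm1$.

\begin{lemm}\label{lemm:growth}
Let $F$ be $F^T$ or $F^S$.
\begin{enumerate}
\item For an integer $l\geq2$, $F(l+\frac12,\cdot)$ has order at most
$\frac12$. Its zeros, with multiplicities, are the corresponding spectrum.
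\item For fixed $z$, $F(\nu,z)=O(\exp|\nu|^{3/4})$ in $\re\nu\geq3$.
\end{enumerate}
\end{lemm}

\begin{demo}
We treat $F^S$; the same proof applies to $F^T$.

1. In the variable $x=|\gk|r\in[0,1]$, the matrix $M$ stays in a bounded set of
$C^\infty$. So $w^\nu(1/|\gk|)$ is polynomially bounded. For $r\geq1/|\gk|$ the
matrix in (\ref{equ:Y}) is $O(|\gk|)$. Hence $F=O(e^{C|\gk|})$.

Let ${\bf U}(z)$ and ${\bf T}(z)$ be the $2\times2$ matrices of the surface
displacements and tractions of a local holomorphic basis of finite energy
solutions. Up to a non vanishing factor, $F=\det{\bf T}$, and $\ker{\bf T}(z_0)$
is the eigenspace of $z_0$. Let $\xi\ne0$ be in this kernel and let
$J={\rm diag}(1,L)$. Green's formula gives, at $z_0$,
\[ ({\bf U}\xi)^*J\,{\bf T}=0,\qquad
({\bf U}\xi)^*J\,\partial_z{\bf T}\,\xi=-\int\rho(|U|^2+L|V|^2)r^2dr\neq0\ .\]
So $\partial_z{\bf T}$ maps the kernel isomorphically onto the cokernel, and
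the order of the zero is the dimension of the kernel.

2. Put $t=\log r$ and $t_0=-n\log|\nu|$, with $n$ large and fixed. The
eigenvalues of $M(0)$ are at mutual distances at least $2$, so its spectral
projectors are polynomially bounded in $\nu$. The same is then true of
$e^{-2\nu s}\bigwedge^2e^{sM(0)}$, uniformly in $s\geq0$. Since
$M-M(0)=O(|\nu|^2e^t)$, variation of constants on $]-\infty,t_0]$ shows that
$e^{-2\nu t_0}w^\nu(e^{t_0})$ is polynomially bounded.

The vector $\hat y=(y_1,\nu y_2,y_3/\nu,y_4)$ satisfies
$d\hat y/dt=(\nu A_0(t)+O(1))\hat y$. The matrix $A_0$ is bounded, is
Lipschitz in each layer, and has the characteristic polynomial $(X^2-1)^2$.
Cut $[t_0,0]$ into $O(|\nu|^{2/3}\log|\nu|)$ intervals of length at most
$|\nu|^{-2/3}$, each inside a layer, and freeze $A_0$ on each of them. There
we have $\|e^{s\nu A_0}\|\leq C|\nu|^{1/3}e^{s\re\nu}$, and the remaining part
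of the matrix is $O(|\nu|^{1/3})$. By Gronwall's lemma, the true propagator
satisfies the same bound with another $C$. The propagator from $t_0$ to $0$ is
therefore bounded by
\[ e^{|t_0|\re\nu}\exp\big(C|\nu|^{2/3}\log^2|\nu|\big)\ .\]
We conclude by taking its exterior square.
\end{demo}

\begin{lemm}\label{lemm:cont}
If two models have the same toroidal (resp.\ spheroidal) spectra on a M\"untz
set, their functions $F_j=F_j^T$ (resp.\ $F_j^S$) satisfy
\[ F_1(\nu,z)F_2(\nu,z')=F_1(\nu,z')F_2(\nu,z)
\qquad(\nu\in{\cal D},\ z,z'\in\C)\ .\]
\end{lemm}

\begin{demo}
By Hadamard's theorem, the difference $G(\nu)$ of the two sides vanishes at
$l+\frac12$ for $l$ in the M\"untz set. The function $e^{-\nu^{4/5}}G(\nu)$ is
bounded in $\re\nu\geq3$ and its zeros violate Blaschke's condition. So $G=0$.
\end{demo}

\section{Toroidal modes: the proof of Theorem \ref{theo:tor}}

In this Section, $F=F^T$ and $N(\nu,z)=y_1^\nu(1)/y_2^\nu(1)$.

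\subsection{How to get the Weyl function $N$}

For fixed $\nu>1$ and $\gk\ra+\infty$, we have
\begin{equation}\label{equ:asym}
F(\nu,-\gk^2)\sim K\,\Gamma(\nu+1)\Big(\frac{2c_S(0)}\gk\Big)^\nu\gk^{1/2}
\exp\Big(\gk\int_0^1\frac{dr}{c_S}\Big)\ ,
\end{equation}
with $K>0$ independent of $\nu$. This is the classical Liouville--Green
approximation \cite{Ol}. Indeed, for $\gk r\leq X$, $y_1^\nu$ is asymptotic to
$\Gamma(\nu+1)(2c_S(0)/\gk)^\nu I_\nu(\gk r/c_S(0))$. For $\gk r\geq X$, the
growing part of $rW$ is a constant multiple of
$(\rho c_S)^{-1/2}\exp(\gk\int_0^rds/c_S)$ in each layer, with a relative error
$O(1/X)$. At an interface, this constant is multiplied by
$\frac12(q^{1/2}+q^{-1/2})+o(1)$, where $q$ is the ratio of the two values of
$\rho c_S$. We let $\gk$, and then $X$, tend to infinity.

Lemma \ref{lemm:cont} and (\ref{equ:asym}) give $F_2=c\,b^\nu F_1$ with
constants $b,c>0$, first for $\nu>1$ and then on ${\cal D}$. In particular,
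\begin{equation}\label{equ:mod}
|F_2(ik,z)|=c\,|F_1(ik,z)|\qquad(k>0)\ .
\end{equation}

Put $x=-\log r$ and $\phi=y_1$. Equation (\ref{equ:tor}) reads
$(H+\nu^2)\phi=0$, where $H$, with the free surface condition, is the operator
on $L^2(\R_+,\mu\,dx)$ with quadratic form
\[ \int_0^\infty\big(\mu\phi_x^2+3\mu\phi\phi_x-z\rho e^{-2x}\phi^2\big)dx\ .\]
Let $\mu_0$ be the value of $\mu$ at the centre. The middle term equals
$-\frac32\mu_0\phi(0)^2+3\int(\mu-\mu_0)\phi\phi_x$, and
$\mu-\mu_0=O(e^{-x})$. So $H\geq0$ if $z$ is negative and large enough, which
we assume.

Now $N$ is the Green function of $H+\nu^2$ at $(0,0)$, so that
$N=\int_0^\infty d\sigma(t)/(t+\nu^2)$ with $\sigma$ the spectral measure.
There is no atom at $0$, because the solutions for $\nu=0$ behave like $1$ or
$x$ at infinity. The Wronskian of $y^\nu$ and $y^{-\nu}$ is $-2\nu\mu_0$, and
these solutions are complex conjugate if $\nu=ik$. Hence $F(ik,z)\neq0$, and
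the density of $\sigma$ at $t=k^2$ is
\[ \frac1\pi|{\rm Im}\,N(ik,z)|=\frac{\mu_0k}{\pi|F(ik,z)|^2}\ .\]
By (\ref{equ:mod}), $N_2/N_1$ is a positive constant, independent of $\nu$ and
$z$. After multiplying the second model by a constant, we have $N_1=N_2$. This
extends to all $z$ by analytic continuation.

\subsection{How to get $\mu$ and $\rho$ from $N$}

We recall Krein's uniqueness theorem for strings (see \cite{DM}). Let $m$ be a
non zero mass distribution on $[0,\infty[$. For $p>0$, let $g$ be a non zero
bounded solution of $dg'=p\,g\,dm$. Then the function $p\mapsto-g(0)/g'(0)$
determines $m$.

With $g=W/r$, the toroidal equation is
\[ (\mu r^4g')'=\big((\nu^2-\tfrac94)\mu r^2-z\rho r^4\big)g\ .\]
We use the coordinate $\xi=\int_r^1ds/(\mu s^4)\in[0,\infty[$. For
$\nu\geq\frac32$ the solution $y^\nu$ gives a bounded $g$, and $N=-g/g_\xi$ at
$\xi=0$.
\begin{itemize}
\item Taking $z=0$ and $p=\nu^2-\frac94$, we recover $dm=\mu r^2|dr|$, that is
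the function $dm/d\xi=\mu^2r^6$ of $\xi$. Since $d\log r/d\xi=-\mu r^3$, we get
$r(\xi)$ and then $\mu$.
\item Taking $\nu=\frac32$ and $p=-z$, we recover $dm=\rho r^4|dr|$, and hence
$\rho$.
\end{itemize}
This proves Theorem \ref{theo:tor}.

\section{Spheroidal modes: the proof of Theorem \ref{theo:main}}

By Theorem \ref{theo:tor}, we may assume that the two models have the same
$\rho$ and $\mu$. We first show that $\gl_1=\gl_2$ near the centre. We then show
that the ball on which they agree can always be enlarged.

\subsection{A neighbourhood of the centre}

\begin{lemm}\label{lemm:centre}
We have $\gl_1=\gl_2$ near $r=0$.
\end{lemm}

\begin{demo}
For $E>0$, we have the semi-classical Weyl law
\begin{equation}\label{equ:weyl}
\lim_{l\ra\infty}\frac\pi{\sqrt L}\,\#\big(\Sigma_l^S\cap[0,LE]\big)
=\sum_{c=c_P,c_S}\int_0^1\Big(\frac E{c^2}-\frac1{r^2}\Big)_+^{1/2}dr\ .
\end{equation}
To see this, impose $U=V=0$ at a small radius $\eps$, at the interfaces and at
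$r=1$. This changes the count by $O(1)$. The Cartesian components of a
spheroidal field involve only harmonics of degrees $l\pm1$. So, by Korn's
inequality, the eigenvalues on $[0,\eps]$ are at least $c\,l(l-1)/\eps^2>LE$.
On the other intervals we apply the usual Weyl law for Dirichlet systems, with
$\hbar=L^{-1/2}$ and the unknowns $(U,\sqrt LV)$. By (\ref{equ:energy}), the
principal symbol has the eigenvalues $c_P^2(\xi^2+r^{-2})$ and
$c_S^2(\xi^2+r^{-2})$. This gives (\ref{equ:weyl}).

The term with $c_S$ is the same for both models. Put $v=r^2/c_P^2$ and
$m(s)=\int_{v>s}dr/r$. With $E=1/u$, we see that the two models have the same
function
\[ \int_0^1(v-u)_+^{1/2}\frac{dr}r=\frac12\int_u^\infty\frac{m(s)\,ds}{\sqrt{s-u}}
\qquad(u>0)\ ,\]
and hence the same $m$ (Appendix A). Now $v$ increases strictly from $0$ near
the centre and is bounded below elsewhere. So, for small $s$, we have
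$m(s)=-\log v^{-1}(s)$. This determines $c_P$, and hence $\gl$, near $0$.
\end{demo}

Let $]0,a[$ be the largest interval on which $\gl_1=\gl_2$. {\bf We assume that
$a<1$ and look for a contradiction.} We use a common subdivision for both
models, in which $a$ is an interface. The first layer is $]0,r_1[$ and the
layer above $a$ is $]a,a'[$. From now on,
\[ \nu=\tfrac15,\qquad z=-\gk^2,\qquad \re\gk\geq\sigma_0\ ,\]
with $\sigma_0$ large. Since $L\neq0$, the form $\Omega$ is symplectic.

\subsection{High frequency solutions}\label{sec:wkb}

We consider one of the two models. Let $\tau(r)=\int_0^rds/c_P$, $Z_P=\rho c_P$
and $Z_S=\rho c_S$. The matrix $A$ of (\ref{equ:Y}) is reduced to
\[ \Lambda={\rm diag}(-1/c_P,-1/c_S,1/c_P,1/c_S) \]
by the matrix $P$ with columns
\[ P_1,P_3=(Z_P^{-1/2},0,\mp Z_P^{1/2},0),\qquad
P_2,P_4=(0,Z_S^{-1/2},0,\mp Z_S^{1/2})\ .\]
The matrix $P^{-1}BP-rP^{-1}P'$ has zero diagonal. As the entries of $\Lambda$
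are distinct, it can be written $Q\Lambda-\Lambda Q$ with $Q$ piecewise smooth.
Let $x_0$ be a large constant and $r_0=x_0/|\gk|$. For $r\geq r_0$ we define
$\zeta$ by
\[ Y=e^{-\gk\tau}P\Big(I+\frac Q{\gk r}\Big)\zeta\ .\]
In each layer, we get
\begin{equation}\label{equ:zeta}
\zeta'=\Big[\gk\,{\rm diag}\Big(0,\frac1{c_P}-\frac1{c_S},\frac2{c_P},
\frac1{c_P}+\frac1{c_S}\Big)+O\Big(\frac1{|\gk|r^2}\Big)\Big]\zeta\ .
\end{equation}
We write $\zeta_-=(\zeta_1,\zeta_2)$ and $\zeta_+=(\zeta_3,\zeta_4)$. Up to
errors $O(|\zeta|/|\gk|)$, the free surface condition is
$\zeta_+(1)=\zeta_-(1)$, and the continuity of $Y$ at an interface $b$ reads
\begin{equation}\label{equ:jump}
\zeta_-(b^+)={\bf t}\,\zeta_-(b^-)+{\bf r}\,\zeta_+(b^+),\qquad
\zeta_+(b^-)={\bf t}\,\zeta_+(b^+)-{\bf r}\,\zeta_-(b^-)\ .
\end{equation}
Here ${\bf t}$ and ${\bf r}$ are constant diagonal matrices, and ${\bf t}>0$.
For a solution $\psi$, we put $\|\psi\|=|Y(r_0)|$.

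\begin{lemm}\label{lemm:wkb}
Choose $x_0$, and then $\sigma_0$, large enough. If $\psi$ satisfies the free
surface condition, then $\sup_{[r_0,1]}|\zeta|\leq C|\zeta_-(r_0)|\leq C'\|\psi\|$.
In a layer with upper end $b$, we have, up to errors $O(\|\psi\|/(|\gk|r))$,
\[ \zeta_1(r)=\zeta_1(b^-),\quad
\zeta_3(r)=e^{-2\gk(\tau(b)-\tau(r))}\zeta_3(b^-),\quad
\zeta_4(r)=e^{-\gk\int_r^b(\frac1{c_P}+\frac1{c_S})}\zeta_4(b^-)\ .\]
\end{lemm}

\begin{demo}
Let $s=\sup|\zeta|$. In each layer, integrate (\ref{equ:zeta}) upwards for
$\zeta_-$ and downwards for $\zeta_+$. The diagonal propagators have norm at
most $1$, and the integral of the remainder over $[r,1]$ is $O(1/(|\gk|r))$. At
each interface this gives $|\zeta_+(b^+)|\leq C(e^{-c\sigma_0}+1/x_0)s$. Going
upwards with the first relation (\ref{equ:jump}), we obtain
\[ \sup|\zeta_-|\leq C|\zeta_-(r_0)|+C(e^{-c\sigma_0}+1/x_0)s\ .\]
The second relation and the surface condition give the same bound for
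$\zeta_+$. The last term can be absorbed, which proves the first assertion. The
others follow from (\ref{equ:zeta}).
\end{demo}

We call $\ell(\psi)=\zeta_1(a^+)$ the {\it compressional amplitude} of $\psi$
at $a$. By (\ref{equ:jump}) and Lemma \ref{lemm:wkb}, there is a constant $t>0$
such that, for $r_0\leq r<r_1$,
\begin{equation}\label{equ:ell}
\ell(\psi)=t\,\zeta_1(r)+O\Big(\frac1{|\gk|r}+e^{-c\re\gk}\Big)\|\psi\|\ .
\end{equation}
The dilatation is $d=(R+2\mu f)/\beta$. Put $\alpha=Z_P^{1/2}/\beta>0$. On
$]a,a'[$ we get
\begin{equation}\label{equ:dil}
r\,d=-\gk\,\alpha\,e^{-\gk\tau}\Big(\ell(\psi)+\epsilon_r(\psi)
-e^{-2\gk(\tau(a')-\tau)}\zeta_3(a'^-)\Big),\qquad
|\epsilon_r(\psi)|\leq C\frac{\|\psi\|}{|\gk|}\ ,
\end{equation}
and on $]a',1[$ we get $|d|\leq C|\gk e^{-\gk\tau}|\,\|\psi\|$. All the linear
forms in (\ref{equ:dil}) are holomorphic in $\gk$.

\subsection{A measurement at the centre}

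Let ${\cal S}$ be the $4$ dimensional space of the solutions on $]0,a[$. It is
common to both models. It contains four planes, which depend holomorphically
on $\gk$:
\begin{itemize}
\item the planes ${\cal C}_\pm$ represented by $w^{\pm\nu}$, which are also
common to both models;
\item for $j=1,2$, the plane ${\cal E}_j$ of the solutions whose continuation
in the model $j$ satisfies the free surface condition. It is Lagrangian for
$\Omega$.
\end{itemize}
The objects of Section \ref{sec:wkb} now carry the index $j$. The key point is
the following:

\begin{lemm}\label{lemm:key}
If $\sigma_0$ is large enough, there is a tensor
${\cal X}(\gk)\in{\cal E}_1\otimes{\cal E}_2$, holomorphic in $\gk$, such that
\[ \Omega({\cal X})=0,\qquad(\ell_1\otimes\ell_2)({\cal X})=1,\qquad
\|{\cal X}\|\leq C\ .\]
\end{lemm}

\begin{demo}
{\it 1. The limits of the four planes.} Take any sequence with
$\re\gk\ra\infty$ and $\gk/|\gk|\ra e^{i\theta}$, and use the variable
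$x=|\gk|r$. We identify ${\cal S}$ with $\C^4$ through the value of $Y$ at
$x=x_0$, and we divide $\Omega$ by $\gk$. The system converges to that of the
homogeneous medium with the coefficients of the centre and with
$\gk=e^{i\theta}$. Its solutions are spanned by
\[ (U,V)=\Big(\varphi',\frac\varphi x\Big),\quad
\varphi=x^{-1/2}{\cal Z}(e^{i\theta}x/c_P)\ ,\]
\[ (U,V)=\Big(\frac{L\varphi}x,\frac{(x\varphi)'}x\Big),\quad
\varphi=x^{-1/2}{\cal Z}(e^{i\theta}x/c_S)\ ,\]
where ${\cal Z}$ is any modified Bessel function of order $\nu$. (These
formulae are classical for integer $l$, and their verification is an identity
polynomial in $L$.) We denote these solutions by ${\cal Z}^P$ and ${\cal Z}^S$.

The bivector $I_{\pm\nu}^P\wedge I_{\pm\nu}^S$ has all its exponents in
$\pm2\nu+\Z$. Since $\nu=\frac15$, it is a multiple of the Frobenius solution.
By the continuity of that solution,
\[ {\cal C}_\pm\ra{\rm span}(I^P_{\pm\nu},I^S_{\pm\nu})\ .\]

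By Lemma \ref{lemm:wkb}, any limit of elements of ${\cal E}_j$ has $\zeta$
bounded on $[x_0,\infty[$ and $\zeta_+\ra0$ at infinity. The proof of that
Lemma shows that such a solution is determined by $\zeta_-(x_0)$. The two
solutions $K_\nu^P$ and $K_\nu^S$ have these properties, by the asymptotics of
$K_\nu$ in the closed right half plane. Hence, for $j=1,2$,
\[ {\cal E}_j\ra{\cal E}_0={\rm span}(K_\nu^P,K_\nu^S)\ .\]
By (\ref{equ:ell}), $\ell_j\ra t_j\ell_0$ with $t_j>0$ and
$\ell_0=\lim_{x\ra\infty}\zeta_1$. We have $\ell_0(K_\nu^P)\ne0$ and
$\ell_0(K_\nu^S)=0$.

In particular, for $\sigma_0$ large, ${\cal E}_j$ is transverse to
${\cal C}_\pm$. We denote by $\Pi_j^\pm$ the projection onto ${\cal E}_j$ along
${\cal C}_\pm$.

\medskip
{\it 2. The use of the spectra.} Consider the automorphism
$\Theta=\Pi_1^-\Pi_2^+$ of ${\cal E}_1$. Its inverse is $\Pi_1^+\Pi_2^-$. For a
pair $\Psi=(\psi,\psi')$ of solutions, put
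$f_\pm(\Psi)=w^{\pm\nu}\wedge\psi\wedge\psi'$, which is independent of $r$. If
$\Psi$ is a basis of ${\cal E}_j$, evaluation at $r=1$ shows that
$F_j^S(\pm\nu,z)\neq0$ and that
\[ \frac{f_-(\Psi)}{f_+(\Psi)}=\frac{F_j^S(-\nu,z)}{F_j^S(\nu,z)}\ .\]
Let $\Psi$ be a basis of ${\cal E}_1$ and $\Psi'=\Pi_2^+\Psi$. Then
$f_+(\Psi')=f_+(\Psi)$ and $f_-(\Theta\Psi)=f_-(\Psi')$. Therefore
\[ \det\Theta=\frac{F_2^S(-\nu,z)}{F_1^S(-\nu,z)}\cdot
\frac{F_1^S(\nu,z)}{F_2^S(\nu,z)}\ .\]
This is independent of $z$ by Lemma \ref{lemm:cont}, and $\Theta\ra I$ by Step
1. So $\det\Theta=1$. In dimension $2$, this implies that
\[ \Theta-\Theta^{-1}=(\Pi_1^--\Pi_1^+)(\Pi_2^++\Pi_2^-)\big|_{{\cal E}_1} \]
has trace zero.

\medskip
{\it 3. The tensor.} The map $\Pi_1^--\Pi_1^+$ vanishes on the Lagrangian plane
${\cal E}_1$ and takes its values in it. Given a basis $(\psi_p)$ of
${\cal E}_1$, we can therefore write
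\[ (\Pi_1^--\Pi_1^+)v=\sum_{p,q}G_{pq}\,\Omega(\psi_q,v)\,\psi_p\ .\]
The tensor
\[ {\cal X}_0=\sum_{p,q}G_{pq}\,\psi_q\otimes(\Pi_2^++\Pi_2^-)\psi_p \]
does not depend on the basis and is holomorphic in $\gk$. By Step 2,
$\Omega({\cal X}_0)={\rm Trace}(\Theta-\Theta^{-1})=0$.

Along a sequence as in Step 1, ${\cal X}_0$ converges. In the basis
$(K_\nu^P,K_\nu^S)$ of ${\cal E}_0$, we get
\[ (\ell_1\otimes\ell_2)({\cal X}_0)\ra2t_1t_2\,G_{PP}\,\ell_0(K_\nu^P)^2\ .\]
To compute $G_{PP}$, take $v=I_\nu^P$. We have $\Omega(K_\nu^S,I_\nu^P)=0$:
for $\theta=0$ this constant tends to $0$ as $x\ra\infty$, because $c_S<c_P$,
and it is analytic in $\theta$. From
$I_\nu=I_{-\nu}-\frac2\pi\sin(\pi\nu)K_\nu$ we obtain
\[ G_{PP}\,\Omega(K_\nu^P,I_\nu^P)=-\frac2\pi\sin\pi\nu\neq0\ .\]
The sequence was arbitrary. So, for $\sigma_0$ large, $\|{\cal X}_0\|$ is
bounded and $|(\ell_1\otimes\ell_2)({\cal X}_0)|$ is bounded below. We take
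${\cal X}={\cal X}_0/(\ell_1\otimes\ell_2)({\cal X}_0)$.
\end{demo}

\subsection{The end of the proof}

For $\psi_1\in{\cal E}_1$ and $\psi_2\in{\cal E}_2$, each continued in its own
model, $\Omega(\psi_1,\psi_2)$ vanishes at $r=1$. By (\ref{equ:betti}), the
equation $\Omega({\cal X})=0$ becomes
\[ \int_a^1(\gl_2-\gl_1)\,r^2\,(d_1\otimes d_2)({\cal X})\,dr=0\ .\]
We insert (\ref{equ:dil}) and divide by $\gk^2$. Put
$\tau_a=\tau_1(a)=\tau_2(a)$ and $\delta=\min_j\tau_j(a')-\tau_a>0$. The
integral over $]a',1[$ is $O(e^{-(2\tau_a+\delta)\re\gk})$. So are the terms
which contain a reflected wave $\zeta_3(a'^-)$, because, for instance,
$2\tau_1(a')-\tau_1(r)+\tau_2(r)\geq2\tau_a+\delta$ on $]a,a'[$. We are left with
\[ \int_a^{a'}(\gl_2-\gl_1)\,\alpha_1\alpha_2\,
e^{-\gk(\tau_1+\tau_2-2\tau_a)}\big(1+e(r,\gk)\big)dr=O(e^{-\delta\re\gk})\ ,\]
where
\[ 1+e(r,\gk)=\big((\ell_1+\epsilon_{1,r})\otimes(\ell_2+\epsilon_{2,r})\big)({\cal X})\ .\]
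By Lemma \ref{lemm:key}, $e$ is holomorphic in $\gk$ and is $O(1/|\gk|)$
uniformly in $r$.

We take $t=\tau_1(r)+\tau_2(r)-2\tau_a$ as the new variable and apply Appendix
B. It gives $\gl_1=\gl_2$ on an interval to the right of $a$. This contradicts
the definition of $a$, and Theorem \ref{theo:main} is proved.

\section{What is not covered}\label{sec:limits}

The Theorems concern solid balls without gravitation, so they do not settle the
problem for the actual Earth. A fluid layer disconnects the toroidal modes of
the mantle from the centre. Self-gravitation adds an elliptic equation, whose
solutions do not have the exponential decay used in Section \ref{sec:wkb}. The
labels (type and angular order) are also used in an essential way.

\section*{Appendix A: Abel's inversion}

Let $m\geq0$ be non increasing and right continuous on $]0,\infty[$, and zero
for large $s$. Put $J(u)=\int_u^\infty m(s)(s-u)^{-1/2}ds$. Fubini's theorem
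gives
\[ \int_y^\infty\frac{J(u)\,du}{\sqrt{u-y}}=\pi\int_y^\infty m(s)\,ds\ .\]
Hence $J$ determines $m$.

\section*{Appendix B: a perturbed Laplace transform}

{\bf Lemma.} {\it Let $f$ be continuous on $[0,t_1]$ and let $0<\delta\leq t_1$.
Let $e(t,\gk)$ be continuous on $[0,t_1]\times\{\re\gk\geq\sigma_0\}$, with
$\sigma_0>0$, holomorphic in $\gk$, and such that $|e|\leq C/|\gk|$. If
\[ \Phi(\gk)=\int_0^{t_1}f(t)e^{-\gk t}\big(1+e(t,\gk)\big)dt=O(e^{-\delta\re\gk}) \]
in this half plane, then $f=0$ on $[0,\delta]$.}

\medskip
\begin{demo}
The functions $e(t,\cdot)$ are bounded in the Hardy space $H^2$ of the half
plane. By the Paley--Wiener theorem,
$e(t,\gk)=\int_0^\infty k(t,s)e^{-\gk s}ds$, with $e^{-\sigma_0s}k(t,s)$
bounded in $L^2(ds)$. Extending $f$ by $0$, we see that $\Phi$ is the Laplace
transform of
\[ g(s)=f(s)+\int_0^sk(t,s-t)f(t)\,dt\ .\]
By assumption, $e^{\delta\gk}\Phi(\gk)/\gk$ belongs to $H^2$. So the primitive
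$\int_0^sg$, and hence $g$, vanishes on $[0,\delta]$.

Suppose that $s_0=\inf{\rm supp}\,f<\delta$. For $s_0<s<\delta$, the
inequalities of Minkowski and Cauchy--Schwarz give
\[ \|f\|_{L^2(s_0,s)}\leq C\int_{s_0}^s|f|\leq C\sqrt{s-s_0}\,\|f\|_{L^2(s_0,s)}\ .\]
This is impossible for $s$ close to $s_0$.
\end{demo}

\end{document}
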